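# A stable space-time crystal with a field-tunable period in a garnet bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standing wave of a two-component magnon Bose-Einstein condensate (BEC) has been presented as a room-temperature space-time crystal. In a thick in-plane magnetized film, however, this wave is energetically unstable. We show theoretically that it becomes stable in two dipolarly coupled garnet layers in a tilted field, within an explicit window of tilt and anisotropy. In the number-conserving Landau-Lifshitz model we prove that a weak constant drive above threshold sustains an exact crystal, stable against perturbations of every wavevector. A stable crystal also exists with the full dipolar interaction, in any fixed commensurate cell at sufficiently high field. Density, frequency and spatial period are controlled independently. For thin layers, tilting the field changes the period of a single sample by a factor of eight.

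---

A crystal is a periodic pattern that is chosen spontaneously and resists deformation. A space-time crystal should have both properties in time as well as in space [1]. Such order is excluded in equilibrium systems with short-range interactions [2], so it is sought in driven ones. Ideally the drive is uniform and constant, and imposes neither a lattice nor a clock. Recent realizations use liquid crystals and vibrated grains [3].

The magnon BEC in Yttrium Iron Garnet (YIG) [4] brings this problem to microwave frequencies. Its two components, with opposite wavevectors, interfere [5]. Kreil *et al.* [6] identified the resulting standing wave as a tunable space-time crystal. They varied its density and frequency, and calculated periods from 0.5 to 4 μm for films of different thickness. Since then, a pump-locked magnon pattern has been imaged [7] and the spontaneous phase of the BEC has been measured [8]. Its decay time has been more than doubled by replenishment [9]. Condensation under a steady spin current, proposed in Ref. [10], has also been reported [11].

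The rigidity of the crystal has remained a difficulty. In a thick in-plane magnetized film, the standing wave lowers its energy by turning into a running wave, in which magnons attract [12,13]. A perpendicular field gives repulsion [12], but moves the spectral minimum to zero wavevector. Experiments show that the condensate does not collapse [14], and calculations find equal populations of the two minima in some parameter ranges [15,16]. Neither finding shows that the interference pattern withstands spatial modulation.

In this paper we give a geometry in which it does, and prove its stability. To our knowledge, this is the first such proof for a standing-wave magnon BEC in a dipolar ferromagnet. The new ingredient is the phase of the dipolar coupling between two layers in a tilted field.

Consider two identical layers $j=1,2$ of thickness $d$, parallel to the $xy$ plane and separated by a nonmagnetic gap $g$. The unit magnetization $\mathbf m_j$ is taken uniform across each layer. The bias field is $h\mathbf e$, with $\mathbf e=(\sin\theta,0,\cos\theta)$. Fields are measured in units of $4\pi M$ and angular frequencies in units of $4\pi\gamma M$. The exchange length is $\ell$, and a perpendicular anisotropy field $H_{\rm a}$ enters through $\kappa=1-H_{\rm a}/4\pi M$. The dynamics is

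$$
\dot{\mathbf m}_j=-\mathbf m_j\times\mathbf H_j^{\rm eff}+\alpha\,\mathbf m_j\times(\dot{\mathbf m}_j-\mu\,\mathbf e\times\mathbf m_j).\tag{1}
$$

Here $\alpha$ is the Gilbert damping. The last term is a constant spin torque polarized along $\mathbf e$, which acts as a magnon source with chemical potential $\mu$.

Let $\psi_j$ be the complex component of $\mathbf m_j$ transverse to $\mathbf e$. The magnon density is proportional to $n_j=1-\mathbf e\cdot\mathbf m_j$. We first keep the number-conserving part of the energy, namely its average over spin rotations about $\mathbf e$:

$$
E=\tfrac12\langle\psi,(\ell^2k^2-\tfrac12D)\psi\rangle+\tfrac12\langle n,(u+\ell^2k^2+D)n\rangle+(h-u)\langle n\rangle .\tag{2}
$$

Brackets denote averages over the plane and both layers, and $u=\kappa(3\cos^2\theta-1)/2$. For a wavevector $\mathbf k$ at angle $\varphi$ to the $x$ axis, the dipolar matrix is

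$$
\begin{gathered}
D_{11}=D_{22}=P\,(\sin^2\theta\cos^2\varphi-\cos^2\theta),\qquad
D_{21}=D_{12}^*=Q\,(\sin\theta\cos\varphi+i\cos\theta)^2,\\
P(k)=1-\frac{1-e^{-kd}}{kd},\qquad Q(k)=\frac{(1-e^{-kd})^2}{2kd}\,e^{-kg}.
\end{gathered}\tag{3}
$$

The lower magnon branch has frequency $h-u+\varepsilon(\mathbf k)$, where

$$
\varepsilon(\mathbf k)=\ell^2k^2-\tfrac12(P+Q)\sin^2\theta\cos^2\varphi+\tfrac12(P-Q)\cos^2\theta .\tag{4}
$$

We work in the range

$$
0<\theta\le45^\circ,\qquad d(2d+g)\le8\ell^2.\tag{5}
$$

There $\varepsilon$ attains its minimum $\varepsilon_0<0$ at exactly two points $\pm q\hat{\mathbf x}$, both nondegenerate. At $+q\hat{\mathbf x}$ the interlayer coupling is $Qe^{i\chi}$, with $\chi=\pi-2\theta$. The two bottom modes are therefore $e^{\pm i\xi_j}$, where $\xi_{1,2}=qx\mp\chi/2$.

Put $\omega_{\min}=h-u+\varepsilon_0$, and let $\nu=\mu-\omega_{\min}$ measure the drive above threshold. Since $|\psi|^2=2n-n^2$, the functional $F=E-\mu\langle n\rangle$ is exactly

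$$
\begin{gathered}
F=\tfrac12\langle\psi,L\psi\rangle+\tfrac12\langle n,Un\rangle-\nu\langle n\rangle,\\
L=\ell^2k^2-\tfrac12D-\varepsilon_0\ge0,\qquad U=u+\ell^2k^2+D-\varepsilon_0 .
\end{gathered}\tag{6}
$$

As usual for axially symmetric magnets [17], we pass to the frame rotating at frequency $\mu$. There Eq. (1) becomes

$$
\alpha\dot{\mathbf m}+\mathbf m\times\dot{\mathbf m}=-(\delta F/\delta\mathbf m)_\perp,\qquad \dot F=-\alpha\langle|\dot{\mathbf m}|^2\rangle ,\tag{7}
$$

where $\perp$ means perpendicular to $\mathbf m$.

For a dilute condensate $\psi_j=Ae^{i\xi_j}+Be^{-i\xi_j}$, the leading terms of $F$ are

$$
F=\tfrac18\left[U_0(|A|^2+|B|^2)^2+2U_2|A|^2|B|^2\right]-\tfrac\nu2(|A|^2+|B|^2),\tag{8}
$$

$$
U_0=u-\varepsilon_0,\qquad U_2=U_0+4\ell^2q^2-[P(2q)+Q(2q)]\cos2\theta .\tag{9}
$$

The coefficient $U_0$ is the cost of a uniform density, and $U_2$ is that of the density grating at wavenumber $2q$. A standing wave minimizes (8) when

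$$
\boxed{\,U_2<0<2U_0+U_2\,}.\tag{10}
$$

This is the miscibility condition known from frustrated magnets [18] and spin-orbit-coupled gases [19]. The question is whether dipolar forces can satisfy it.

Condition (10) requires $U_2<U_0$. For an in-plane field, Eq. (9) gives the opposite inequality at every $\kappa$. A single thin layer, $Q=0$, also fails at every tilt: a minimum at $q\ne0$ then needs $\cos2\theta<0$, which again gives $U_2>U_0$.

The tilted bilayer escapes this restriction. The spin wave adopts a phase difference $\chi$ between the layers and gains the full coupling $Q$, so $q\neq0$ for every $\theta\ne0$. The two density gratings are then offset by $2\chi$, while their coupling still has phase $\chi$. Their mutual energy, like their self-energy, is proportional to $\cos\chi=-\cos2\theta$ and is negative for $\theta<45^\circ$.

Our main result, proved in the Supplemental material, is the following. Assume (5) and (10). Then there is $\nu_0>0$, independent of $h$, $\alpha$ and the sample size, such that the model (1), (2) has these properties for $0<\nu<\nu_0$.

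**(i)** It has the exact solutions

$$
\psi_j=e^{i\mu t+i\phi}f_j(x-x_0),\qquad f_j=C\cos\xi_j+O(\nu^{3/2}),\qquad C^2=\frac{8\nu}{2U_0+U_2}.\tag{11}
$$

The profiles are real, with $f_j(x+\pi/q)=-f_j(x)$. The phase $\phi$ and the position $x_0$ are arbitrary.

**(ii)** In the infinite bilayer, the second variation of $F$ is nonnegative at every Bloch wavevector. Its only zero modes are the shifts of $\phi$ and $x_0$. No mode grows exponentially, for any $\alpha\ge0$.

**(iii)** Take any periodic cell whose length along $x$ is a multiple of $2\pi/q$. Smooth solutions that start near the family (11) in the energy norm stay near it. For $\alpha>0$, sufficiently small smooth perturbations relax exponentially to a member of the family.

A fourth statement restores the terms omitted from (2).

**(iv)** Fix such a cell and $\alpha>0$. For all sufficiently large $\mu$, Eq. (1) with the full dipolar and anisotropy fields has a threshold at $\nu=O(1/\mu)$. Just above it there is an exactly time-periodic, orbitally asymptotically stable standing wave.

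The state (11) reduces the continuous translations in $(x,t)$ to the lattice generated by $(2\pi/q,0)$ and $(\pi/q,\pi/\mu)$. It accordingly has two soft modes, as atomic stripe phases do [19]. Let $\eta_{\mathbf k}$ be the quadratic part of $\varepsilon(q\hat{\mathbf x}+\mathbf k)-\varepsilon_0$. For $\alpha=0$, to leading order in $\nu\sim k^2$, their frequencies obey

$$
\Omega_1^2=\eta_{\mathbf k}(\eta_{\mathbf k}+2\nu),\qquad \Omega_2^2=\eta_{\mathbf k}\left(\eta_{\mathbf k}-\tfrac14U_2C^2\right).\tag{12}
$$

The first is Bogoliubov sound, the soft mode invoked in Ref. [6]. The second is the phonon of the crystal. Its speed is real only for $U_2\le0$, so it provides a direct test of rigidity.

We now turn to tuning. The drive sets the mean density, $\langle n\rangle=2\nu/(2U_0+U_2)+O(\nu^2)$. Each $f_j$ changes sign, so the density grating in each layer has full contrast. Damping does not limit the lifetime while the drive is on.

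The frequency is exactly $\mu$. Shifting $h$ and $\mu$ together leaves $F$ unchanged. The temporal period can thus be varied without affecting the profile or its stability.

The tilt sets the spatial period. Let $\sigma=\sin^2\theta$ and $\zeta=8\kappa\ell^2/d^2$, and take $d/\ell\to0$ at fixed $\sigma$, $\zeta$ and $g/d$. Then $P\simeq Q\simeq kd/2$, and Eqs. (4) and (9) give

$$
\begin{gathered}
q\simeq\frac{\sigma d}{4\ell^2},\qquad
U_0\simeq\frac{d^2}{16\ell^2}\left[\zeta(2-3\sigma)+\sigma^2\right],\\
U_2\simeq\frac{d^2}{16\ell^2}\left[\zeta(2-3\sigma)+21\sigma^2-8\sigma\right].
\end{gathered}\tag{13}
$$

The errors in $qd$, $U_0$ and $U_2$ are $O(d^4/\ell^4)$. Condition (10) becomes

$$
\tfrac13\sigma(8-23\sigma)<\zeta(2-3\sigma)<\sigma(8-21\sigma).\tag{14}
$$

This window of anisotropy is nonempty for every $0<\sigma<2/5$.

Now fix one sample with $\zeta=1/6$. The left inequality reads $46\sigma^2-19\sigma+2>0$ and always holds, since the discriminant is $-7$. The right one reads $126\sigma^2-51\sigma+2<0$ and holds throughout $0.045\le\sigma\le0.36$. For sufficiently thin layers, turning the field from about $12^\circ$ to $37^\circ$ therefore changes the period eightfold while the crystal remains stable. The same ratio in Ref. [6] required different films.

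The window also includes a reported anisotropy value. Take $d=1.5\ell$, $g=0.2d$ and $\theta=30^\circ$. Equations (3), (4) and (9), without the thin-layer limit, give

$$
qd\approx0.092,\qquad\varepsilon_0\approx-0.0057,\qquad U_0-U_2\approx0.065 .
$$

Condition (10) is then $0.026\lesssim\kappa\lesssim0.095$. The Bi-substituted YIG of Ref. [11] has an anisotropy field of 167 mT and a magnetization of 175 mT, so $\kappa\approx0.046$. With $\ell\approx17$ nm, the layers are about 25 nm thick and $2\pi/q\approx1.7$ μm.

These results concern deterministic classical dynamics and do not treat thermal fluctuations. The crystal is a local minimum of $F$, and we do not claim that it is the global one. We have not computed $\nu_0$ or the field required in (iv), and the latter may depend on the cell and on $\alpha$.

The tilted bilayer offers a magnon crystal in which both sound velocities can be measured. Its phonon can be softened at will by turning the field toward $U_2=0$. This would give access to the elasticity and melting of a space-time crystal at microwave frequencies.

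## Supplemental material: Derivations and proofs

*Energy.* At in-plane wavevector $\mathbf k$, the magnetostatic kernel is

$$
\delta(z-z')\,\hat{\mathbf z}\hat{\mathbf z}+\tfrac k2e^{-k|z-z'|}\,\mathbf v\mathbf v,\qquad \mathbf v=\hat{\mathbf k}+i\,{\rm sgn}(z-z')\,\hat{\mathbf z}.
$$

Average it over the layers, with layer 2 on top, and add the anisotropy. The full energy is $\langle\frac12\ell^2|\nabla\mathbf m|^2-h\,\mathbf e\cdot\mathbf m\rangle+\frac12\langle\mathbf m,N\mathbf m\rangle$, with

$$
N_{jj}=\kappa\hat{\mathbf z}\hat{\mathbf z}+P(\hat{\mathbf k}\hat{\mathbf k}-\hat{\mathbf z}\hat{\mathbf z}),\qquad N_{21}=N_{12}^*=Q(\hat{\mathbf k}+i\hat{\mathbf z})(\hat{\mathbf k}+i\hat{\mathbf z}).
$$

Each block is a symmetric tensor. Its trace is $\kappa\delta_{ij}$ and its $\mathbf{ee}$ component is $\kappa\cos^2\theta\,\delta_{ij}+D_{ij}$. Rotational averaging keeps this component and shares the remaining trace equally between the two transverse directions. Subtracting a constant multiple of $|\mathbf m|^2=1$ and using $D(0)=0$ gives (2).

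*Spectrum.* Both $P$ and $Q$ have the form $(k/2d)\iint e^{-k\rho}\,dz\,dz'$ with $\rho=|z-z'|$. The two points lie in the same layer for $P$ and in different layers for $Q$. The kernel is positive definite, so $0<Q\le P\le kd/2$.

It follows that $\varepsilon\ge\ell^2k^2-\sigma kd/2$, with equality to first order in $k$ on the $x$ axis. By (4), the minimum is negative and lies on that axis, at $0<k<d/4\ell^2$. In this interval (5) gives $k\rho\le2$, so $-2\rho\le\partial_k^2(ke^{-k\rho})\le0$. Hence $Q''\le0$ and $P''\ge-d^2/3$.

On the axis, $\varepsilon=\ell^2k^2+(P\cos2\theta-Q)/2$. Therefore $\varepsilon''\ge2\ell^2-d^2/6>0$, and $q$ is unique. The angular curvature is positive by (4). The upper branch lies strictly above $\varepsilon_0$ everywhere.

The grating $e^{2i\xi_j}$ has layer components $(e^{-i\chi},e^{i\chi})$. Its expectation value of $D$ is $[P(2q)+Q(2q)]\cos\chi$, which gives (9).

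*Proof of (i).* The operators $L$ and $U$ are real in position space. A real $\psi=f$ is stationary for (7) if

$$
(L+W)f=0,\qquad W=\frac{U(1-s)-\nu}{s},\qquad s=\sqrt{1-f^2}.\tag{S1}
$$

Restrict to real functions with $f_j(x+\pi/q)=-f_j(x)$ and $f_1(-x)=f_2(x)$. Equation (S1) respects both conditions, because $D_{12}(-\mathbf k)=D_{21}(\mathbf k)$. Near $f=0$ it defines a smooth odd map between the periodic Sobolev spaces $H^3$ and $H^1$.

Its linearization is $L-\nu$. In this class the kernel of the self-adjoint operator $L$ is spanned by $\cos\xi_j$. Bifurcation from a simple eigenvalue [20] gives a branch $f=C\cos\xi+O(C^3)$. Projecting (S1) on $\cos\xi$ yields

$$
\nu=(2U_0+U_2)C^2/8+O(C^4).
$$

By (10) this can be inverted for small $\nu>0$, which proves (11).

*Proof of (ii).* We use a Bloch-wave reduction of the kind developed for roll patterns [21]. Put $\psi=f+a+ib$ with $a,b$ real. To second order, the change of $n$ is $fa/s+a^2/2s^3+b^2/2s$. The quadratic part of $F$ is thus $\frac12\langle a,\mathcal H_aa\rangle+\frac12\langle b,\mathcal H_bb\rangle$, where

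$$
\mathcal H_a=L+\frac W{s^2}+\frac fs\,U\,\frac fs,\qquad \mathcal H_b=L+W.\tag{S2}
$$

The two symmetries give $\mathcal H_af'=0$ and $\mathcal H_bf=0$.

Both operators preserve the Bloch spaces of functions $e^{i\mathbf k\cdot\mathbf r}\sum_{p\ {\rm odd}}c_pe^{ipqx}$, with $|k_x|\le q$. As quadratic forms, they differ from $L$ by at most $O(\nu)(1+L)$. For any fixed $k_0>0$, $L$ has a positive lower bound on $k\ge k_0$. Both operators are therefore positive there for small $\nu$. It remains to treat $k<k_0$.

For small $\mathbf k$, the only nonsmooth term is $U(\mathbf k)$ acting on the zeroth harmonic of $fa/s$. Fix $\delta$ with $0<2\delta<2U_0+U_2$, and take $k_0<\min(\delta/d,q/2)$. Since $\|D(\mathbf k)\|\le kd$, we have $U(\mathbf k)\ge U_0-\delta$.

Replace $U(\mathbf k)$ by this constant on that harmonic. The resulting operator $\tilde{\mathcal H}_a\le\mathcal H_a$ is smooth in $\mathbf k$. It still annihilates $f'$, because $ff'/s=-s'$ has zero mean in each layer.

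Let $\mathcal H$ be $\tilde{\mathcal H}_a$ or $\mathcal H_b$. Let $e_\pm(\mathbf k)$ be the normalized lower-branch modes at $\pm q\hat{\mathbf x}+\mathbf k$. Choose them smoothly, with $e_\pm(0)=e^{\pm i\xi}$ and $e_-(\mathbf k)=e_+(-\mathbf k)^*$. On their orthogonal complement, $\mathcal H$ has a positive lower bound independent of small $\nu$ and $\mathbf k$. Its sign and kernel are then determined by the $2\times2$ Schur complement

$$
S(\mathbf k)={\rm diag}(\eta_+,\eta_-)+\nu G(\nu,\mathbf k),\qquad \eta_\pm=\varepsilon(\pm q\hat{\mathbf x}+\mathbf k)-\varepsilon_0\ge ck^2,\tag{S3}
$$

with $c>0$. The matrix $G$ and its first two $\mathbf k$ derivatives are bounded uniformly in $\nu$.

Inserting (11) into (S2) gives, up to $O(\nu^2)$,

$$
\begin{aligned}
S_b(0)&=\frac{U_2C^2}{8}\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\\
S_a(0)&=S_b(0)+\frac{C^2}{4}\left[(U_0-\delta)\begin{pmatrix}1&1\\1&1\end{pmatrix}+U_2\begin{pmatrix}1&0\\0&1\end{pmatrix}\right].
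\end{aligned}\tag{S4}
$$

On the vectors $(1,1)$ and $(1,-1)$, the first matrix has eigenvalues $0$ and $-U_2C^2/4$. The second has $(2U_0+U_2-2\delta)C^2/4$ and $0$. Both nonzero values are positive by (10). The zeros are exact, because the projection of $f$ or $f'$ is a null vector $z$ of $S(0)$.

Use the orthonormal basis $z,z_\perp$. After decreasing $k_0$ if necessary, we have $G_{\perp\perp}\ge\beta>0$. Since $G(\nu,0)z=0$, we also have $|G_{z\perp}|\le Kk$.

The zero mode is real, and complex conjugation exchanges $\mathbf k$ and $-\mathbf k$. Hence $G_{zz}$ is even in $\mathbf k$. It is smooth and vanishes at zero, so $|G_{zz}|\le Kk^2$. The constants $\beta$ and $K$ do not depend on $\nu$.

For a unit vector $t=t_1z+t_2z_\perp$, we conclude that

$$
t^\dagger St\ge ck^2+\nu\left(\beta|t_2|^2-2Kk|t_1t_2|-Kk^2|t_1|^2\right)\ge\left[c-\nu\left(K+K^2/\beta\right)\right]k^2 .
$$

This is positive for small $\nu$ and $\mathbf k\neq0$. The statements about the second variation follow.

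Let $\mathbf m^0$ denote the crystal, and let $\mathcal H$ now denote the full Hessian on tangent fields $\mathbf w$. The linearization of (7) is $(\alpha+J)\dot{\mathbf w}=-\mathcal H\mathbf w$, where $J=\mathbf m^0\times$ is antisymmetric and invertible. An eigenvalue $\Lambda\ne0$ satisfies

$$
\Lambda\left(\alpha\|\mathbf w\|^2+\langle\mathbf w,J\mathbf w\rangle\right)=-\langle\mathbf w,\mathcal H\mathbf w\rangle<0.\tag{S5}
$$

Since $\langle\mathbf w,J\mathbf w\rangle$ is imaginary, ${\rm Re}\,\Lambda\le0$, with strict inequality for $\alpha>0$. This completes (ii).

For $\alpha=0$, the leading-order equations are $\dot a=-\mathcal H_bb$ and $\dot b=\mathcal H_aa$. Using (S3) and (S4) with $\delta=0$ gives (12).

*Proof of (iii).* As a function of $\mathbf m$, $F$ is a quadratic polynomial. Its quadratic part has an operator $\mathcal A$ equal to $-\ell^2\nabla^2$ plus a bounded operator. At the crystal, $\delta F/\delta\mathbf m=-V\mathbf m^0$ for a bounded function $V$. For any unit field $\mathbf m=\mathbf m^0+\mathbf w$, we have $\mathbf m^0\cdot\mathbf w=-|\mathbf w|^2/2$. Hence, exactly,

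$$
F[\mathbf m]-F[\mathbf m^0]=\tfrac12\langle\mathbf w,(\mathcal A+V)\mathbf w\rangle.\tag{S6}
$$

On tangent fields, this form is the Hessian.

Let $r$ be the $H^1$ distance from $\mathbf m$ to the family (11). We claim that $F-F[\mathbf m^0]\ge c'r^2$ for small $r$ and some $c'>0$. Otherwise there is a sequence with $r\to0$ and $\limsup(F-F[\mathbf m^0])/r^2\le0$. By symmetry we may take the nearest crystal to be $\mathbf m^0$. Then $\mathbf w$ is $H^1$-orthogonal to the two zero modes.

A subsequence of $\mathbf w/r$ converges weakly in $H^1$ and strongly in $L^2$. The limit is tangent, since $\mathbf m^0\cdot\mathbf w/r=-\frac r2|\mathbf w/r|^2\to0$. By lower semicontinuity its Hessian form is nonpositive, so it is a zero mode. By orthogonality it vanishes.

The bounded terms in (S6), divided by $r^2$, then tend to zero. The exchange term has a positive limit, because $\mathbf w/r$ has unit $H^1$ norm. This contradiction proves the claim. Equation (S6) also gives $F-F[\mathbf m^0]=O(r^2)$. Since $F$ never increases, stability follows.

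For $\alpha>0$, Eq. (7) is quasilinear and parabolic, and we apply the generalized principle of linearized stability [22]. It requires three things:

- The equilibria form a smooth manifold whose tangent space is the kernel of the linearization.
- The zero eigenvalue is semisimple.
- The remaining spectrum lies in the open left half-plane.

It then gives exponential convergence of nearby solutions, here in $H^3$, to a point of the manifold.

The spectrum on the cell is discrete, and (ii) and (S5) supply the first and third conditions. A Jordan chain would require $\mathcal H\mathbf w=-(\alpha+J)\mathbf w_0$ for a real zero mode $\mathbf w_0\ne0$. Pairing with $\mathbf w_0$ gives $\alpha\|\mathbf w_0\|^2=0$, which is impossible. This proves (iii).

*Proof of (iv).* With the full energy, Eq. (1) can be written as

$$
\dot\psi=i\mu\psi+R(\psi,\psi^*;\nu).
$$

The field $R$ depends on $h$ and $\mu$ only through $h-\mu$, hence only through $\nu$. Its average over spin rotations is the vector field (7). The two models therefore have the same linear terms of type $\psi$ and the same cubic terms of type $\psi\psi\psi^*$.

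The full equation is invariant under translations and under the inversion $\mathbf m_1(\mathbf r)\leftrightarrow\mathbf m_2(-\mathbf r)$. These act as the group $O(2)$ on the bottom modes.

For large $\mu$, the implicit function theorem gives a uniform equilibrium $\psi_*=O(1/\mu)$. In the linearization about it, exchange damping dominates at large $k$, uniformly in $\mu$. Only finitely many other wavevectors fit the cell. At these, the $\psi$ and $\psi^*$ blocks are separated in frequency by $2\mu+O(1)$. Their coupling changes the eigenvalues and the critical eigenvectors by $O(1/\mu)$.

Thus only the two bottom modes cross the imaginary axis near $\nu=0$. They do so transversally, at $\nu=O(1/\mu)$, and simultaneously by inversion symmetry. Their frequency is $\omega=\mu+O(1/\mu)$.

On the center manifold the cubic normal form is

$$
\dot A=(i\omega+\Gamma+a_1|A|^2+a_2|B|^2)A,
$$

together with the equation obtained by exchanging $A$ and $B$. Here $\Gamma$ is the linear growth rate. The $O(2)$ Hopf theorem [23] gives orbitally asymptotically stable, time-periodic standing waves for small $\Gamma>0$, provided that ${\rm Re}\,a_1<-|{\rm Re}\,a_2|$.

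The quadratic terms of $R$ enter $a_{1,2}$ through the linear response at wavenumbers $0,\pm2q$ and frequencies $0,\pm2\omega$. All eigenvalues at these wavenumbers are $\pm i\mu+O(1)$, so that response is $O(1/\mu)$. The direct cubic terms agree with those of the averaged model up to $O(1/\mu)$. Equations (7) and (8) then give

$$
{\rm Re}\,a_1=-\frac{\alpha U_0}{2(1+\alpha^2)}+O(\mu^{-1}),\qquad
{\rm Re}\,a_2=-\frac{\alpha(U_0+U_2)}{2(1+\alpha^2)}+O(\mu^{-1}).
$$

Condition (10) is equivalent to $U_0>|U_0+U_2|$. The hypothesis of the Hopf theorem therefore holds for large $\mu$, which proves (iv).
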